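\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\LR}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\sn}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Oo}{O}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Dressing of minimal surfaces]{Dressing of minimal surfaces and
complex M\"obius transformations of null curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all dressings of the conformal Gauss map of a minimal
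surface in $\R^n$. Up to a M\"obius transformation every dressing is
again minimal, and dressing acts on the holomorphic null curve by the
full complex M\"obius group $\Oo(n+2,\C)$. Leschke and Moriya treated the
simple factors in $4$--space which fix the point at infinity, and found
L\'opez--Ros deformations. We show that all other simple factors invert
the null curve, and that any dressing is obtained from at most
$\lfloor n/2\rfloor+2$ simple factors. This bound is sharp. For a surface
in $\R^3$ with non--zero flux, every single--valued dressing is a
L\'opez--Ros deformation.
\end{abstract}

\maketitle

\section{Introduction}

A simply connected minimal surface in $\R^n$ can be written as
$f_\Phi=\Phi+\bar\Phi$ with a holomorphic null curve $\Phi$ in $\C^n$.
Hence any holomorphic map which preserves null directions transforms
minimal surfaces. Multiplication by $e^{i\theta}$ gives Bonnet's
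associated family, and complex rotations give the Goursat transformations
\cite{Go}, among them the L\'opez--Ros deformation \cite{LR}. Together
with translations, real dilations and the holomorphic inversion
\[
\iota(x)=\frac{x}{(x,x)},\qquad (x,y)=\textstyle\sum x_jy_j,
\]
these maps generate the \emph{complex M\"obius group}, that is, the action
of $\Oo(n+2,\C)$ on the quadric which compactifies $\C^n$. Bryant
\cite{Br88} used this group to study minimal surfaces with planar ends,
see also \cite{De}, \cite{MN}. The inversion also arises in the work of
Dajczer and Tojeiro on superconformal surfaces \cite{DT}.

A second source of transformations is the theory of integrable systems.
Minimal surfaces are Willmore, so their conformal Gauss maps are harmonic
and come with a family $d^\lambda$ of flat connections. A \emph{dressing}
\cite{Uh}, \cite{TU} is a $\lambda$--dependent gauge which turns this
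family into the family of another harmonic map. Burstall and Quintino
\cite{BQ} developed dressing for Willmore surfaces in any codimension.
Dressing matrices depend on infinitely many parameters, and the most
elementary ones are called \emph{simple factors}.

Leschke and Moriya \cite{LM} found a link between the two theories. They
considered those simple factor dressings of a minimal surface in $\R^4$
which fix the point at infinity, and proved that these are Goursat
transformations: up to rotations they are the L\'opez--Ros deformations.
Fixing the point at infinity is a non--generic condition on a simple
factor. Results on the preservation of conserved quantities \cite{QS}
likewise require special parameters. In another direction, C.~Wang and
P.~Wang \cite{WW} showed that dressing by constant loops preserves the
class of minimal surfaces in $\R^n$, using the description of their
potentials in \cite{Wa}.

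In this paper we treat arbitrary dressing matrices in all dimensions
$n\ge3$, and we identify the resulting surfaces. Our main result, Theorem
\ref{thm:main}, is the following.

\smallskip
\emph{Up to M\"obius transformations, the dressings of a simply connected
non--planar minimal surface $f_\Phi$ are exactly the minimal surfaces
$f_{g\Phi}$, where $g\in\Oo(n+2,\C)$ is such that $g\Phi$ has at most
simple poles.}
\smallskip

Thus a minimal surface in $\R^3$ has, locally and modulo M\"obius
transformations, a real $10$--parameter family of dressings. The Goursat
transformations account for three of these parameters.

We then compute all simple factor dressings (Theorem \ref{thm:simple}).
There are two kinds. The special one is the L\'opez--Ros deformation, as
in \cite{LM}. The generic one is, after a translation of $\Phi$ and up to
an inversion of $\R^n$, the minimal surface with null curve
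\[
\hat\Phi=-\frac{\bar\mu}{|1-\mu|^2}\,\frac{\Phi}{(\Phi,\Phi)},
\]
where $\mu$ is the spectral parameter. Every dressing of a minimal surface
is reached by at most $\lfloor n/2\rfloor+2$ simple factors. For a
linearly full null curve we give the exact number in terms of the
signature of a Hermitian form (Theorem \ref{thm:length}).

We also solve the period problem (Theorem \ref{thm:periods}). If the flux
vanishes, all dressings are single--valued. Otherwise the single--valued
dressings are the Goursat transformations which fix the flux vectors; in
$\R^3$ this characterises the L\'opez--Ros deformation among all
dressings. We end with examples, and show that each Willmore sphere of
energy $16\pi$ in $3$--space is a simple factor dressing of Enneper's
surface.

The method is to read off the tangent line of the null curve from the pole
at $\lambda=0$ of an explicit trivialisation of $d^\lambda$. Describing
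loops by modules is the Grassmannian model of Segal \cite{Se}. For compact
targets, the reduction of dressing to a finite--dimensional group action
on $S^1$--invariant extended solutions is known from the work of Guest and
Ohnita \cite{GO}, see also \cite{BG}. P.~Wang \cite{Wa} observed that
conformal Gauss maps of minimal surfaces are $S^1$--invariant. In our
setting the real structure is non--compact and twisted by a dilation;
Lemma \ref{lem:unique} deals with this.

\section{Minimal surfaces}

Throughout, $n\geq3$ and $M$ is a connected Riemann surface.

\subsection{Complex M\"obius transformations}
Let $\R^{n+1,1}=\R^n\oplus\sn{o,q}$, where $o,q$ are null vectors
orthogonal to $\R^n$ with $(o,q)=-1$. We extend $(\,,)$ bilinearly to
$\C^{n+2}$ and put $G=\Oo(n+2,\C)$. The null lines form a quadric $Q$,
whose real points are the sphere $S^n$. The map
\[
x\mapsto \sn{\tilde x},\qquad \tilde x=o+x+\tfrac12(x,x)q,
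\]
identifies $\C^n$ with the null lines not contained in $q^\perp$, and
$\infty=\sn q$. The group $G$ acts on $Q$, and $\Oo(n+1,1)$ acts on $S^n$
by M\"obius transformations.

Put $(u\wedge v)w=(u,w)v-(v,w)u$. For non--orthogonal null lines
$\ell,\ell'$ and $c\in\C_*$, let $\Gamma^\ell_{\ell'}(c)\in G$ be $c$ on
$\ell$, $c^{-1}$ on $\ell'$, and $1$ on $(\ell\oplus\ell')^\perp$. We use
the following elements of $G$.
\begin{itemize}
\item The translation $t_b=\exp(b\wedge q)$ by $b\in\C^n$. It satisfies
$t_bo=\tilde b$, $t_bq=q$, and $t_by=y+(b,y)q$ for $y\in\C^n$.
\item The dilation $\delta(c)=\Gamma^q_o(c)$, that is, $x\mapsto cx$. We
have $\delta(c)t_b=t_{cb}\delta(c)$.
\item The inversion $\iota$, with $\iota o=q/2$, $\iota q=2o$, and
$\iota=1$ on $\sn{o,q}^\perp$.
\item The \emph{L\'opez--Ros matrix}
$\LR_v(\sigma)=\Gamma^v_{\bar v}(\sigma)\in\Oo(n,\C)$, where
$v\in\C^n\setminus\{0\}$ is null. It is a real rotation if $|\sigma|=1$.
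\end{itemize}
For $n=3$ and $v=(1,-i,0)$, the last matrix multiplies the meromorphic
Gauss map by $\sigma$ and preserves the height differential. This is the
deformation of \cite{LR}.

The stabiliser of $\sn q$ consists of the elements $t_b\delta(c)A$ with
$A\in\Oo(n,\C)$. It contains the subgroup
\[
H=\{t_b\delta(c)A\mid b\in\C^n,\ c\in\R_*,\ A\in\Oo(n,\R)\},
\]
and $-1\in H$.

\subsection{Null curves}

\begin{definition}
A \emph{null curve} is a holomorphic immersion $\Phi\colon M\to Q$ such
that the plane $P=\sn{\psi,\psi_z}$, where $\psi$ is a local holomorphic
lift, is isotropic and not constant. It is \emph{admissible at} $p$ if
$P_p\not\subset q^\perp$, and \emph{admissible} if this holds for all
$p\in M$. It is \emph{full} if it spans $\C^{n+2}$.
\end{definition}

The group $G$ acts on null curves. If $\Phi$ does not lie in $q^\perp$, it
is admissible away from a discrete set, and we regard it as a meromorphic
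map into $\C^n$ with $(d\Phi,d\Phi)=0$. Away from the poles,
\[
f=f_\Phi=\Phi+\bar\Phi
\]
is a conformal minimal immersion. It is not planar because $P$ is not
constant, so its flat points are isolated. Every non--planar minimal
immersion arises this way on the universal cover. (The null curve in
\cite{LM} is $2\Phi$.)

Admissibility says that $(\psi,q)$ has simple zeros. At such a zero
$\psi\notin\sn q$, since $q\in P$ would force $P\subset q^\perp$. So $\Phi$
has a simple pole there. Conversely, at a simple pole $\Phi=c/z+O(1)$ we
have $(c,c)=0$, so $z\tilde\Phi$ is a holomorphic lift and $\Phi$ is
admissible. Hence \emph{admissible curves are those with at most simple
poles}. The poles are embedded planar ends of $f$. Near a pole, $|z|^2f$
and $|z|^2|f|^2$ are smooth and
\[
\frac f{|f|^2}=\frac{c\bar z+\bar cz+O(|z|^2)}{2|c|^2+O(|z|)}.
\]
Thus an admissible curve gives a conformal immersion
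$f_\Phi\colon M\to S^n$.

For $n=3$ every null curve is full. Indeed, on an open set
$\sn{\psi,\psi_z,\psi_{zz}}=P^\perp$, so a constant vector orthogonal to
the curve has the form $a\psi+b\psi_z$. Differentiation gives $b=0$ and
then $a=0$.

\subsection{The conformal Gauss map}
The conformal Gauss map of a conformal immersion into $S^n$ with lift $Y$
is the bundle $V=\sn{Y,Y_z,Y_{\bar z},Y_{z\bar z}}$. Its fibres are
complexifications of real $(3,1)$--planes. For any such bundle $V$ we write
$\rho$ for the reflection which is $1$ on $V$ and $-1$ on $V^\perp$. We
split the trivial connection as $d=\Dd+\Nn$, where $\Dd$ preserves $V$ and
$V^\perp$ and $\Nn$ exchanges them.

Let $\Phi$ be admissible and let $V=V_\Phi$ be the conformal Gauss map of
$f=f_\Phi$. Away from the poles put $v=\Phi_z$, and let $N$ be the
complexified normal bundle of $f$. Since
$t_f^{-1}\circ d\circ t_f=d+df\wedge q$ and $f_{z\bar z}=0$, the lift
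$Y=t_fo$ gives
\begin{equation}\label{eq:V}
V=t_f\sn{o,q,v,\bar v},\qquad V^\perp=t_fN.
\end{equation}
The form $df\wedge q$ preserves $\sn{o,q,v,\bar v}$ and vanishes on $N$.
Therefore $t_f^{-1}\Nn t_f$ is made up of off--diagonal blocks of $d$ on
$\C^n=\sn v\oplus N\oplus\sn{\bar v}$. As $v$ is holomorphic and null, the
only such blocks are
\begin{equation}\label{eq:blocks}
\sn v\to N\to\sn{\bar v}\ \text{ of type }(1,0),\qquad
\sn{\bar v}\to N\to\sn v\ \text{ of type }(0,1).
\end{equation}

\begin{lemma}\label{lem:recover}
Let $\Phi,\Psi$ be admissible null curves on $M$.
\begin{enumerate}
\item The only conformal immersion with conformal Gauss map $V_\Phi$ is
$f_\Phi$, and the only constant null line in $V_\Phi$ is $\sn q$.
\item $f_\Psi$ is a M\"obius transform of $f_\Phi$ if and only if
$\Psi\in H\Phi$.
\item If $\Phi$ is full and $g\Phi=\Phi$ with $g\in G$, then $g=\pm1$.
\end{enumerate}
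\end{lemma}

\begin{proof}
At a finite non--flat point the kernel of $\Nn$ in $V$ is $t_f\sn{o,q}$,
whose null lines are $f$ and $\infty$. Now $\Nn$ annihilates every constant
vector in $V$, and the lift of every immersion with conformal Gauss map
$V$. This proves (1).

If $f_\Psi=Bf_\Phi$ with $B\in\Oo(n+1,1)$, then $B^{-1}q\in V_\Phi$. So $B$
is a real similarity $x\mapsto cAx+b$. The meromorphic map $\Psi-cA\Phi$
has constant real part and is thus constant. The converse in (2) is clear.

In (3), each point of the curve is an eigenline of $g$. The eigenvalue is
constant because $M$ is connected, so $g$ is scalar.
\end{proof}

\section{The associated family of flat connections}

A bundle $V$ of $(3,1)$--planes is harmonic if and only if the connections
\[
d^\lambda=\Dd+\lambda^{-1}\Nn^{1,0}+\lambda\Nn^{0,1},\qquad\lambda\in\C_*,
\]
are flat. Our $\lambda$ is the reciprocal of the one in \cite{BQ}. With
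$\lambda^*=1/\bar\lambda$ we have $\overline{d^{\lambda^*}}=d^\lambda$. At
$\lambda=1$ and $\lambda=-1$ we obtain $d$ and $\rho\circ d\circ\rho$. We
now trivialise this family for a minimal surface, using only the plane
$P$.

\subsection{The loop of an isotropic plane}
Let $W$ be the module of germs at $\lambda=0$ of holomorphic maps into
$\C^{n+2}$. A holomorphic map $k$ from a punctured disc into $G$ extends
holomorphically to $0$ if and only if $kW=W$. For an isotropic plane $P$
put
\[
W_P=\lambda^{-1}P+P^\perp+\lambda W.
\]
If $h$ is a $G$--valued holomorphic germ at $0$, then
\begin{equation}\label{eq:collapse}
h(\lambda^2)W_P=W_{h(0)P}.
\end{equation}
Indeed, $h(\lambda^2)-h(0)$ maps $W_P$ into $\lambda W$. This gives one
inclusion, and $h^{-1}$ gives the other.

If $P\not\subset q^\perp$ then $P$ contains some $\tilde x$, and
$P=t_x\sn{o,v}$ with a null vector $v\in\C^n$. We define
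\begin{equation}\label{eq:E}
E_P(\lambda)=t_{x+\lambda^2\bar x}\ \delta(\lambda)\,
\LR_v(\lambda)^{-1}\ t_{-x-\bar x}.
\end{equation}
Note that $E_P(1)=1$ and $E_P(\lambda)q=\lambda q$.

\begin{lemma}\label{lem:unique}
Let $P$ be an isotropic plane. A holomorphic map $k\colon\C_*\to G$ with
\begin{equation}\label{eq:k}
kW=W_P,\qquad \overline{k(\lambda^*)}=\delta(\lambda^{-2})k(\lambda)
\end{equation}
exists if and only if $P\not\subset q^\perp$. In this case $E_P$ satisfies
\eqref{eq:k}, and every solution is $k(\lambda)=E_P(\lambda)k(1)$.
\end{lemma}

\begin{proof}
Suppose that $k$ satisfies \eqref{eq:k} and $P\subset q^\perp$. Then
$q\in W_P$, so $y=k^{-1}q$ is entire. Moreover,
$\overline{y(\lambda^*)}=\lambda^2y(\lambda)$, so $y$ vanishes at infinity.
Thus $y=0$, which is absurd.

Now let $P=t_x\sn{o,v}$. The loop
$\Gamma(\lambda)=\delta(\lambda)\LR_v(\lambda)^{-1}$ is $\lambda^{-1}$ on
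$\sn{o,v}$, $\lambda$ on $\sn{q,\bar v}$, and $1$ on their orthogonal
complement. Hence $\Gamma W=W_{\sn{o,v}}$. We have
\[
E_P(\lambda)=t_x\,\Gamma(\lambda)\,t_{\lambda\LR_v(\lambda)\bar x-x-\bar x},
\]
and the last factor is polynomial in $\lambda$. Therefore $E_PW=W_P$. The
reality condition follows from \eqref{eq:E}, since
$\overline{\LR_v(\lambda^*)}=\LR_v(\lambda)$ and
$\overline{\delta(\lambda^*)}=\delta(\lambda^{-1})$. Finally, if $k$ is any
solution then $u=E_P^{-1}k$ is entire and
$\overline{u(\lambda^*)}=u(\lambda)$. So $u$ is bounded, and hence
constant.
\end{proof}

In particular, $E_P$ does not depend on the choice of $x$ and $v$, and it
depends smoothly on $P$.

\subsection{Parallel sections}

\begin{prop}\label{prop:E}
Let $\Phi$ be admissible with tangent planes $P$, and put $E=E_P$. Then the
family of flat connections of $V_\Phi$ satisfies, on all of $M$,
\[
d^\lambda=E(\lambda)^{-1}\circ d\circ E(\lambda),\qquad
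E(-\lambda)=-E(\lambda)\rho.
\]
\end{prop}

\begin{proof}
By continuity it suffices to work away from the poles. There we take
$x=\Phi$ and $v=\Phi_z$ in \eqref{eq:E}. Writing $\LR=\LR_v(\lambda)$ we get
\begin{align*}
(Et_f)^{-1}\circ d\circ(Et_f)
&=\LR\circ\big(d+(\lambda^{-1}d\Phi+\lambda\,d\bar\Phi)\wedge q\big)
\circ\LR^{-1}\\
&=\LR\circ d\circ\LR^{-1}+df\wedge q.
\end{align*}
Conjugation by $\LR$ multiplies the $(1,0)$--blocks in \eqref{eq:blocks} by
$\lambda^{-1}$ and the $(0,1)$--blocks by $\lambda$, and it fixes the
diagonal blocks. So the right hand side is
$t_f^{-1}\circ d^\lambda\circ t_f$. The second formula follows from
\eqref{eq:V}, as $\delta(-1)\LR_v(-1)$ is $-1$ on $\sn{o,q,v,\bar v}$ and
$1$ on $N$.
\end{proof}

\section{Dressing of a minimal surface}

\begin{definition}\label{def:dress}
Let $V,\hat V$ be harmonic bundles of $(3,1)$--planes. A \emph{dressing
matrix} from $V$ to $\hat V$ is a smooth $G$--valued map $r$, defined near
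$M\times\{0\}$ in $M\times\C$ and holomorphic in $\lambda$, such that
\[
\hat d^\lambda=r(\lambda)\circ d^\lambda\circ r(\lambda)^{-1}
\quad(\lambda\neq0),\qquad r(-\lambda)\rho=\hat\rho\,r(\lambda).
\]
We then call $\hat V$ a \emph{dressing} of $V$. If $V,\hat V$ are the
conformal Gauss maps of $f,\hat f$, we call $\hat f$ a dressing of $f$.
\end{definition}

Extended by $r(\lambda^*)=\overline{r(\lambda)}$, these are the dressing
gauges of \cite[Definition 2.5]{BQ} for harmonic bundles, see
\cite[Lemma 2.6, Theorem 2.8]{BQ}. The action of the positive twisted loop
group on extended frames \cite{DPW} is included: an Iwasawa splitting
$h_+F=\hat FF_+$ gives the dressing matrix
$\hat F(1)F_+(\lambda)F(1)^{-1}$. Constant $h_+$ is the case of \cite{WW}.

\begin{theorem}\label{thm:main}
Let $M$ be simply connected and let $\Phi$ be an admissible null curve on
$M$. Then $\hat V$ is a dressing of $V_\Phi$ if and only if
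\[
\hat V=BV_{g\Phi}
\]
for some $B\in\Oo(n+1,1)$ and some $g\in\Oo(n+2,\C)$ for which $g\Phi$ is
admissible. Thus, up to M\"obius transformations, the dressings of $f_\Phi$
are exactly the minimal surfaces $f_{g\Phi}$ with $g\Phi$ admissible.
\end{theorem}

\begin{proof}
Let $g\Phi$ be admissible, and let $h$ be any $G$--valued holomorphic germ
with $h(0)=g$, for example the constant one. Put
\begin{equation}\label{eq:r}
r(\lambda)=B\,E_{gP}(\lambda)^{-1}h(\lambda^2)E_P(\lambda).
\end{equation}
By \eqref{eq:collapse} and Lemma \ref{lem:unique} we have $rW=W$, so $r$ is
holomorphic at $0$. By Proposition \ref{prop:E} it is a dressing matrix
from $V_\Phi$ to $BV_{g\Phi}$.

Conversely, let $r$ be a dressing matrix from $V=V_\Phi$ to $\hat V$.
Choose a point $p$ which is not a pole, and translate so that $\Phi(p)=0$.
With $v=\Phi_z(p)$ we have $V_p=P_-\oplus P_+$, where $P_-=\sn{o,v}$ and
$P_+=\sn{q,\bar v}$. The value of $E=E_P$ at $p$ is
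\[
\Gamma(\lambda)=\lambda^{-1}\pi_-+\pi_0+\lambda\pi_+,
\]
where $\pi_-,\pi_0,\pi_+$ are the projections of
$P_-\oplus V_p^\perp\oplus P_+$.

We first normalise $r$ at $p$. An isotropic plane in a complexified
$(3,1)$--plane contains a real null vector $q'$ \cite[Lemma 2.6]{BQ}. It is
therefore $\sn{q',e_1+ie_2}$ for a real basis $o',q',e_1,e_2$ in which
$o'$ is null, $(o',q')=-1$, and $e_1,e_2\perp o',q'$ are orthonormal. Hence
$\Oo(n+1,1)$ acts transitively on the pairs formed by a $(3,1)$--plane and
an isotropic plane in it. Since $r(0)V=\hat V$, we may replace
$(\hat V,r)$ by $(B^{-1}\hat V,B^{-1}r)$ with a suitable $B\in\Oo(n+1,1)$
and assume that
\[
\hat V_p=V_p,\qquad r_p(0)P_+=P_+.
\]
Now $r_p(-\lambda)=\rho_pr_p(\lambda)\rho_p$ and
$\Gamma(-\lambda)=-\Gamma(\lambda)\rho_p$, so $\Gamma r_p\Gamma^{-1}$ is
even in $\lambda$. Its only possible polar term is
$\lambda^{-2}\pi_-r_p(0)\pi_+$, which vanishes by our normalisation. Thus
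\[
\Gamma(\lambda)r_p(\lambda)\Gamma(\lambda)^{-1}=h(\lambda^2)
\]
with a $G$--valued holomorphic germ $h$. Put $g=h(0)$.

As $M$ is simply connected, there is a unique
$\hat E(\lambda)\colon M\to G$ with
$\hat d^\lambda=\hat E^{-1}\circ d\circ\hat E$ and $\hat E_p=\Gamma$. It is
holomorphic in $\lambda\in\C_*$. By uniqueness,
\[
\hat E(1)=1,\qquad\hat E(-1)=-\hat\rho,\qquad
\overline{\hat E(\lambda^*)}=\delta(\lambda^{-2})\hat E(\lambda).
\]
The gauge $\hat ErE^{-1}$ preserves $d$. Its germ at $\lambda=0$ is
therefore constant on $M$, and equal to $h(\lambda^2)$. At every point of
$M$ we obtain from \eqref{eq:collapse}
\[
\hat EW=\hat ErW=h(\lambda^2)EW=W_{gP}.
\]
Lemma \ref{lem:unique} shows that $gP\not\subset q^\perp$ everywhere, and
that $\hat E=E_{gP}$. So $g\Phi$ is admissible, and evaluation at
$\lambda=-1$ gives $\hat V=V_{g\Phi}$. The statement on surfaces follows
from Lemma \ref{lem:recover}.
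\end{proof}

In particular, a dressing which is given on a small disc continues, as
$f_{g\Phi}$, to the complement of a discrete set in $M$. From now on we
allow such a set to be removed. Then $g$ is only required not to map the
whole curve into $q^\perp$, which is automatic for full curves. Lemma
\ref{lem:recover} gives:

\begin{cor}
If $\Phi$ is full, the dressings of the parametrised surface $f_\Phi$,
modulo M\"obius transformations, are in bijection with $H\backslash G$.
This space has real dimension $\frac12(n+1)(n+2)$.
\end{cor}

\section{Simple factor dressing}

\subsection{The two kinds of simple factors}
Let $k$ be a $G$--valued meromorphic germ at $\beta\in\C$, and let $\ell$
be a null line. We say that $k$ \emph{vanishes along $\ell$ at $\beta$} if
$k(\lambda)\Gamma^\ell_{\ell'}(\lambda-\beta)^{-1}$ is holomorphic at
$\beta$. Equivalently, $k$ maps
\[
(\lambda-\beta)^{-1}\ell+\ell^\perp+(\lambda-\beta)W^\beta
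\]
onto the module $W^\beta$ of holomorphic germs at $\beta$, so the choice of
$\ell'$ is irrelevant. A holomorphic $G$--valued germ $u$ maps the
displayed module to that of $u(\beta)\ell$, because
$(u'(\beta)y,u(\beta)y)=0$ for all $y$. Hence $uk$ vanishes along $\ell$
and $ku$ vanishes along $u(\beta)^{-1}\ell$, compare
\cite[Lemma 2.18]{BQ}.

\begin{definition}
Let $\alpha\in\C_*$, $|\alpha|\neq1$, and let $L$ be a
$d^\alpha$--parallel null line bundle. The \emph{simple factor} with data
$(\alpha,L)$ is the $G$--valued rational function $r(\lambda)$ with
$r(1)=1$ which vanishes along $L,\rho L,\bar L,\rho\bar L$ at
$\alpha,-\alpha,\alpha^*,-\alpha^*$ respectively, and is holomorphic on the
rest of $\CP^1$. We put $\mu=\alpha^{-2}$.
\end{definition}

By Liouville's theorem there is at most one such $r$ at each point of $M$.
In particular, $\overline{r(\lambda^*)}=r(\lambda)$. The B\"acklund
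transformation of \cite{BQ} is given by the product $r_2r_1$, where
\begin{equation}\label{eq:BQ}
r_1=\Gamma^L_{\rho L}(\chi_\alpha),\quad
r_2=\Gamma^{L'}_{L''}(\chi_{\alpha^*}),\quad
\chi_\alpha(\lambda)=\frac{(1+\alpha)(\lambda-\alpha)}{(1-\alpha)(\lambda+\alpha)},
\end{equation}
with $L'=r_1(\alpha^*)\bar L$ and $L''=r_1(-\alpha^*)\rho\bar L$. By the
rules above, this product is the simple factor wherever it is defined.

Let $\Phi$ be admissible. By Proposition \ref{prop:E}, the parallel null
line bundles are $L=E(\alpha)^{-1}\ell$ with $\ell\in Q$ constant. If
$\ell=\sn q$ then $L=\sn q$ and there is no simple factor, because
$r(\lambda)q$ would be holomorphic on $\CP^1$ and have zeros. For the other
$\ell$ we use
\[
E_{t_aP}(\lambda)=t_{a+\lambda^2\bar a}\,E_P(\lambda)\,t_{-a-\bar a}.
\]
Replacing $\Phi$ by $\Phi+a$ translates $f$ and $L$ by $a+\bar a$, and
replaces $\ell$ by $t_{a+\alpha^2\bar a}\ell$. Since $|\alpha|\ne1$, the
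vector $a+\alpha^2\bar a$ ranges over all of $\C^n$. So after a translation
of $\Phi$ we have $\ell=\sn v$ with a null vector $v\in\C^n$ if $L\perp q$,
and $\ell=\sn o$ otherwise.

\begin{theorem}\label{thm:simple}
Let $\Phi$ be admissible and $L=E(\alpha)^{-1}\ell$. Define $\hat\Phi$ and
$\hat f$ as follows.
\begin{enumerate}
\item If $\ell=\sn v$, put
\[
\hat\Phi=\LR_v\Big(\frac{\bar\mu-1}{\bar\mu(1-\mu)}\Big)\Phi,
\qquad\hat f=f_{\hat\Phi}.
\]
\item If $\ell=\sn o$, put
\[
\hat\Phi=\delta\Big(\frac{-\bar\mu}{|1-\mu|^2}\Big)\iota\Phi
=-\frac{\bar\mu}{|1-\mu|^2}\,\frac\Phi{(\Phi,\Phi)},
\qquad\hat f=\iota f_{\hat\Phi}.
\]
\end{enumerate}
Then the simple factor with data $(\alpha,L)$ exists exactly at the points
where $\hat\Phi$ is admissible. On this set it is a dressing matrix, and
the resulting dressing of $f_\Phi$ is $\hat f$.
\end{theorem}

\begin{proof}
In the two cases we put, respectively,
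\[
h(\zeta)=\LR_v\Big(\frac{(1-\mu\zeta)(1-\bar\mu)}{(\zeta-\bar\mu)(1-\mu)}\Big),
\qquad
h(\zeta)=\delta\Big(\frac{(1-\mu\zeta)(\zeta-\bar\mu)}{|1-\mu|^2}\Big)\iota.
\]
Then $\hat\Phi=g\Phi$ with $g=h(0)$, and $h(1)$ is $1$ or $\iota$. The
scalar function $F$ in the brackets satisfies
$\overline{F(\zeta^*)}=F(\zeta)^{-1}$ in the first case, and
$\overline{F(\zeta^*)}=\zeta^{-2}F(\zeta)$ in the second. Since $\delta$
commutes with $\LR_v$ and $\iota\delta(c)=\delta(c)^{-1}\iota$, in both
cases
\[
\overline{h(\zeta^*)}=\delta(\zeta)^{-1}h(\zeta)\delta(\zeta).
\]
Thus $K(\lambda)=h(\lambda^2)E(\lambda)$ satisfies the reality condition in
\eqref{eq:k}, and $KW=W_{gP}$.

The loop $h(\lambda^2)$ vanishes along $\ell$ at $\pm\alpha$ and along
$\bar\ell$ at $\pm\alpha^*$, and has no other poles in $\C$. Moreover,
$E(\alpha^*)\bar L=\delta((\alpha^*)^2)\bar\ell=\bar\ell$ and
$E(-\lambda)=-E(\lambda)\rho$. Hence $K$ vanishes along
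$L,\rho L,\bar L,\rho\bar L$ at $\alpha,-\alpha,\alpha^*,-\alpha^*$.

If the simple factor $r$ exists at a point, then $k=Kr^{-1}$ is holomorphic
on $\C_*$ and satisfies \eqref{eq:k} for the plane $gP$. By Lemma
\ref{lem:unique}, $\hat\Phi$ is admissible there. Conversely, where
$\hat\Phi$ is admissible, $r=h(1)^{-1}E_{gP}^{-1}K$ is a dressing matrix of
the form \eqref{eq:r}, with dressing $h(1)^{-1}f_{\hat\Phi}=\hat f$. It
satisfies $\overline{r(\lambda^*)}=r(\lambda)$, so it is holomorphic at
$\infty$ as well as at $0$. It has $r(1)=1$ and vanishes along the same
lines as $K$. Thus it is the simple factor.
\end{proof}

\begin{rem}
For $n=4$, case (1) is the theorem of Leschke and Moriya \cite{LM}. Case
(2) can be checked independently in their quaternionic notation. Write
$i\frac{1+\mu}{1-\mu}=x+iy$, $f^\flat=fR-f^*$ and
$\kappa=(f^\flat)^{-1}f$, and put $u=(f^\flat,R+x)^t$, $w=(0,1)^t$. Their
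parallel sections with $m=1$ and $m=j$ are $u+wiy$ and $(u-wiy)j$. If
$\phi$ has these columns, then $C=\phi(x+iy)\phi^{-1}$ satisfies
$Cu=ux-wy^2$ and $Cw=u+wx$. With $D=1-R\kappa-\kappa R$, the dressed
surface is spanned by
\[
(S+C)\begin{pmatrix}f\\1\end{pmatrix}=
\begin{pmatrix}f^\flat D\\(1-x^2-y^2)\kappa+2x(1-R\kappa)\end{pmatrix}.
\]
In the complexified quaternions,
$(f+\mathbf if^*)^{-1}=(\kappa+\mathbf i(1-R\kappa))(f^\flat D)^{-1}$.
Reading $\mu$ as a scalar with imaginary unit $\mathbf i$, we get
$\hat f^{-1}=-4|1-\mu|^{-2}\Re\big(\bar\mu(f+\mathbf if^*)^{-1}\big)$. This
is (2).
\end{rem}

\begin{rem}
A simple factor $r$ has the product form \eqref{eq:BQ} wherever
$L\not\perp\rho L$. Indeed, if $L'\perp L''$ and $0\neq y\in L'$, then
$rr_1^{-1}y$ would be holomorphic on $\CP^1$ with a zero at $\alpha^*$. By
\eqref{eq:V} and \eqref{eq:E}, $L\not\perp\rho L$ means that the normal
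part of $v$ in case (1), or of $\Phi+\alpha^2\bar\Phi$ in case (2), is not
null. The first condition is $(v,\Phi_z)(\bar v,\Phi_z)\ne0$, and holds on
a dense set if $\Phi$ is full. The second holds on a dense set for all but
at most two values of $\mu$, since the normal part of $\Phi$ does not
vanish identically (otherwise $o\in V_\Phi$). So for full curves the next
theorem also holds with the transformations \eqref{eq:BQ} in place of
simple factors, on a dense open set.
\end{rem}

\subsection{Factorisation of a dressing}
We call an element of $H\LR_v(\sigma)H$, $|\sigma|\ne1$, a
\emph{L\'opez--Ros step}, and an element of $H\delta(c)\iota H$,
$c\in\C_*$, an \emph{inversion step}. In Theorem \ref{thm:simple} the
modulus $|\mu|^{-1}\neq1$ of the parameter in (1) and the argument of the
factor in (2) are arbitrary. So, up to M\"obius transformations, the simple
factor dressings of $f_\Phi$ are exactly the surfaces $f_{s\Phi}$, where
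$s$ is a step and $s\Phi$ does not lie in $q^\perp$.

The Hermitian form $\eta(y)=(y,\bar y)$ is positive semi--definite on
$q^\perp$, with radical $\sn q$. It is preserved there by $H$ and by all
$\delta(c)$. For $g\in G$, let $\ind g$ be the number of positive
eigenvalues of the Hermitian form
\[
\eta_g(y)=\eta(gy)-\eta(y)\quad\text{on}\quad
X_g=q^\perp\cap g^{-1}q^\perp,
\]
and put
\[
\nu(g)=\begin{cases}
\ind g&\text{if }gq\in\R q,\\
\ind g+1&\text{if }gq\notin\C q,\\
\ind g+2&\text{if }gq\in\C q\setminus\R q.
\end{cases}
\]
Both numbers depend only on the double coset $HgH$.

\begin{theorem}\label{thm:length}
Let $\Phi$ be a null curve and $g\in G$, and assume that neither $\Phi$ nor
$g\Phi$ lies in $q^\perp$. Then, away from a discrete set and up to a
M\"obius transformation, $f_{g\Phi}$ is obtained from $f_\Phi$ by $\nu(g)$
successive simple factor dressings. If $\Phi$ is full, no smaller number
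suffices, even locally. Moreover,
\[
\max_{g\in G}\nu(g)=\lfloor n/2\rfloor+2.
\]
\end{theorem}

\begin{proof}
We first write $g$, up to $H$, as a product of $\nu(g)$ steps such that no
intermediate curve lies in $q^\perp$. Only inversion steps can violate this
condition.

Any $A\in\Oo(m,\C)$ has a polar decomposition $A=A_0\exp(i\xi)$ with
$A_0\in\Oo(m,\R)$ and $\xi$ real and skew. By the normal form of $\xi$,
$\exp(i\xi)$ is a product of matrices $\LR_{v_j}(\sigma_j)$, $\sigma_j>1$,
acting in mutually orthogonal planes. Their number is the number of
eigenvalues greater than $1$ of $\bar A^tA$. Hence $A$ is, up to $H$, a
product of $\ind A\le\lfloor m/2\rfloor$ L\'opez--Ros steps.

\emph{Case 1: $gq=cq$.} Here $g=t_b\delta(c)A$ and $\ind g=\ind A$. If $c$
is real we are done. Otherwise we use the two further steps
$t_{-ca}\delta(c)=(\delta(c)\iota)(\iota t_{-a})$, where $a$ is chosen such
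that $(A\Phi-a,A\Phi-a)\not\equiv0$.

\emph{Case 2: $(gq,q)\ne0$.} Then $g^{-1}q\in\sn{\tilde a}$ for some
$a\in\C^n$, and $gt_a\iota$ fixes $\sn q$. So
$g=t_bA\,\delta(c)\iota t_{-a}$ with $A\in\Oo(n,\C)$, and
$\ind g=\ind A$. This is one inversion step followed by $\ind g$
L\'opez--Ros steps.

\emph{Case 3: $(gq,q)=0$ and $gq\notin\C q$.} Fix a null vector $v\in\C^n$
with $(v,\bar v)=1$, and put $N_0=\sn{o,q,v,\bar v}^\perp$. Let $w\in G$ be
the involution with
\[
wq=v,\qquad wo=-\bar v,\qquad w|_{N_0}=1.
\]
The group $H$ is transitive on the null lines in $q^\perp$ other than
$\sn q$. Multiplying $g$ by elements of $H$ on both sides, and changing
$\Phi$ accordingly, we may assume that $g$ exchanges $\sn q$ and $\sn v$.
Then $wg$ fixes both lines, so that
\[
wg=\exp(y\wedge v)\,\delta(c)\,\LR_v(\sigma)\,A\,t_b,\qquad
y\in N_0,\ A\in\Oo(N_0).
\]
Conjugation by $w$ takes $\exp(y\wedge v)$ to $t_y$ and exchanges $\delta$
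with $\LR_v$. Therefore
\[
g=t_y\,\LR_v(c/|c|)\,\delta(|\sigma|)\cdot Aw\cdot
\delta(|c|)\,\LR_v(\sigma/|\sigma|)\,t_b\in HAwH.
\]
On $X_{Aw}=\sn{q,v}\oplus N_0$ we have
$\eta_{Aw}(c_1q+c_2v+y)=|c_1|^2-|c_2|^2+\eta_A(y)$. Thus
$\ind g=1+\ind A\le\lfloor n/2\rfloor$, and it remains to obtain $w$ from
two steps.

For each $\tau\in\C_*$, $w$ is the product of the reflections $R_\pm$ in
the mutually orthogonal, non--null vectors $y_\pm=o+\bar v\pm\tau(q-v)$.
Since $(y_\pm,q)\ne0$, a translation moves $y_\pm$ into $\sn{o,q}$, and
this conjugates $R_\pm$ to some $\delta(c)\iota$. So $R_\pm$ are inversion
steps. The intermediate curve $R_+\Phi$ lies in $q^\perp$ only if $\Phi$ is
orthogonal to
\[
2\tau R_+q=\tau(q+v)-o-\bar v.
\]
We may also use $-v$ in place of $v$, which multiplies $w$ by
$\delta(-1)\LR_v(-1)\in H$. The vectors $\tau(q\pm v)-o\mp\bar v$ span a
space containing $q$, so one of them is not orthogonal to $\Phi$. This
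completes the construction.

In all cases $\ind g\le\lfloor n/2\rfloor$, and
$\nu(\delta(i)A)=\lfloor n/2\rfloor+2$ if $\ind A=\lfloor n/2\rfloor$.

Now let $\Phi$ be full, and suppose that $k$ simple factor dressings
suffice on some connected open set. By Lemma \ref{lem:recover} we may
assume that $g=s_k\cdots s_1$ with steps $s_j$. For every step $s$ there is
a hyperplane $Y_s\subset q^\perp$ with
\[
sY_s\subset q^\perp,\qquad\eta(sy)\le\eta(y)\quad\text{for }y\in Y_s.
\]
By $H$--invariance it suffices to see this for
$\LR_v(\sigma)=\LR_{\bar v}(\sigma^{-1})$ with $|\sigma|>1$, where
$q^\perp\cap\bar v^\perp$ works, and for $\delta(c)\iota$. For an inversion
step we take $Y_s=X_s$, and note that $q\notin X_s$. Put
$g_j=s_j\cdots s_1$, $g_0=1$, and
\[
Y=\{y\in q^\perp\mid g_{j-1}y\in Y_{s_j}\text{ for }j=1,\dots,k\}.
\]
Given the preceding conditions, the $j$--th one is a single linear
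equation. So $\dim Y\ge n+1-k$. Moreover, $Y\subset X_g$ and $\eta_g\le0$
on $Y$, whence $\ind g\le\dim X_g-\dim Y$. As $\dim X_g$ is $n+1$ if
$gq\in\C q$ and $n$ otherwise, this gives $k\ge\nu(g)$ unless
$gq\in\C q\setminus\R q$.

In the remaining case some step is an inversion step, because L\'opez--Ros
steps preserve $\R q$. If $s_j$ is the last inversion step, then $g_j$
preserves $q^\perp$, so the $j$--th condition follows from the preceding
ones. Hence $\dim Y\ge n+2-k$. The first inversion step shows that
$q\notin Y$. But $q$ lies in the radical of $\eta_g$, so $\eta_g\le0$ on
$Y\oplus\sn q$. Therefore $\ind g\le(n+1)-(n+3-k)=k-2$.
\end{proof}

For instance, in $\R^3$ every dressing is reached in three steps. The
conjugate surface needs exactly two, and the conjugate of a non--trivial
L\'opez--Ros deformation needs exactly three.

\section{Periods, ends and the L\'opez--Ros deformation}

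Let $f\colon M\to\R^n$ be a non--planar minimal immersion. Its null curve
$\Phi$ is defined on the universal cover, and
$\gamma^*\Phi=\Phi+i\tau_\gamma$ for $\gamma\in\pi_1(M)$. Up to a constant
factor, the $\tau_\gamma\in\R^n$ are the \emph{flux vectors} of $f$. A
dressing is \emph{single--valued} if it is invariant under $\pi_1(M)$.

\begin{theorem}\label{thm:periods}
If all flux vectors of $f$ vanish, then every dressing of $f$ is
single--valued. Otherwise the single--valued dressings are, up to M\"obius
transformations, exactly the Goursat transforms $f_{A\Phi}$ where
$A\in\Oo(n,\C)$ fixes all flux vectors.
\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{thm:main}, and the listed
Goursat transforms are clearly single--valued. Let $f_{g\Phi}$ be
single--valued and let $\tau=\tau_\gamma\neq0$. The meromorphic map
$\gamma^*(g\Phi)-g\Phi$ has zero real part, so it is a constant $i\tau'$
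with $\tau'\in\R^n$. Hence every point of $\Phi$ is an eigenline of
$g^{-1}t_{-i\tau'}gt_{i\tau}$, with a constant eigenvalue $\kappa$. On the
span $Z\subset\C^{n+2}$ of the curve we thus have
\[
gt_{i\tau}=\kappa\,t_{i\tau'}g.
\]
The space $Z$ is invariant under $t_{i\tau}$, and translations are
unipotent, so $\kappa=1$. Therefore
$g(t_{i\tau}-1)^2=(t_{i\tau'}-1)^2g$ on $Z$. Now
$(t_b-1)^2y=-(b,b)(y,q)q$, and $Z\not\subset q^\perp$. It follows that
$gq\in\C q$, that is, $g=t_b\delta(c)A$.

We conclude that $cA\tau_\gamma$ is real for all $\gamma$. From
$c^2(\tau,\tau)=(\tau',\tau')$ we see that $c$ is real. So $A$ maps the
real span of the flux vectors isometrically into $\R^n$, and agrees there
with some $A_0\in\Oo(n,\R)$. Then $A_0^{-1}A\in Hg$ fixes all flux vectors.
\end{proof}

Every element of $\Oo(2,\C)$ is a real orthogonal matrix times a
L\'opez--Ros matrix, and $\Oo(1,\C)$ is real. This gives:

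\begin{cor}\label{cor:LR}
Let $f\colon M\to\R^3$ be a non--planar minimal immersion. If its flux
vectors span a line, then its single--valued dressings are, up to M\"obius
transformations, exactly the L\'opez--Ros deformations with this line as
axis. If they span a larger space, every single--valued dressing is a
M\"obius transform of $f$.
\end{cor}

The simple factor dressings in $\R^3$ studied in \cite{LM} preserve planar
ends. A generic simple factor replaces all ends by new ones.

\begin{cor}
Let $f\colon M\to\R^n$ be a complete non--planar minimal immersion with
finite total curvature and zero flux. For almost every $a\in\C^n$, the
minimal surface with null curve $\iota(\Phi-a)$ extends across the ends of
$f$, possibly with branch points. All its ends are embedded and planar, and
their number is the degree of $\Phi$ in $Q$.
\end{cor}

\begin{proof}
By \cite{CO}, $M$ is a compact Riemann surface with finitely many
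punctures $p_j$, at which $d\Phi$ is meromorphic. So the single--valued
curve $\Phi$ extends to a holomorphic map into $Q$. The poles of
$\iota(\Phi-a)$ are the intersections of $\Phi$ with $\tilde a^\perp$. For
each $p\in M$ the null lines in $P_p^\perp$ form a variety of dimension
$n-2$. Hence for almost every $a$ the hyperplane $\tilde a^\perp$ contains
no $P_p$ and no $\Phi(p_j)$. All intersections then lie in $M$ and are
transversal.
\end{proof}

\section{Examples}

\subsection{The catenoid}
For $\Phi(z)=(z,\cosh z,-i\sinh z)$ we have $(\Phi,\Phi)=1+z^2$. By Theorem
\ref{thm:simple} the minimal surfaces
\[
\Re\Big(\frac{e^{i\theta}}{1+z^2}\,(z,\cosh z,-i\sinh z)\Big),
\qquad\theta\in\R,
\]
are, up to M\"obius transformations, simple factor dressings of the
catenoid which are defined on all of $\C$. They have embedded planar ends
at $z=\pm i$, so they are not Goursat transforms of it. In accordance with
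Corollary \ref{cor:LR}, they do not descend to the cylinder.

\subsection{Enneper's surface and Willmore spheres}
Enneper's surface has null curve
$\Phi(z)=(z-\frac{z^3}3,\,i(z+\frac{z^3}3),\,z^2)$. For $a=(0,0,1)$ we get
\[
\iota(\Phi-a)=\frac{\big(z^3-3z,\ -i(z^3+3z),\ 3-3z^2\big)}{z^4+6z^2-3}.
\]
This curve has four simple poles and is immersed at $z=\infty$, so it gives
a Willmore sphere. By Bryant \cite{Br84}, every non--round immersed
Willmore sphere in $\R^3$ is M\"obius equivalent to $f_\Psi$ for an
admissible null curve $\Psi$ on $\CP^1$. Its Willmore energy, the integral
of the squared mean curvature, is $4\pi$ times the number of poles of
$\Psi$.

\begin{prop}
Every immersed Willmore sphere in $\R^3$ of energy $16\pi$ is, after
removing a point and up to M\"obius transformation and reparametrisation, a
simple factor dressing of Enneper's surface.
\end{prop}

\begin{proof}
Let $\Psi$ be admissible on $\CP^1$ with four poles. We may assume that
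$\Psi(\infty)=0$. The residues of $\Psi$ are null, so $(\Psi,\Psi)$ has at
most four poles, all simple. It is not identically zero because $\Psi$ is
full. As $(d\Psi,d\Psi)=0$, it vanishes to order at least four at $\infty$.
Hence it has a simple pole at each pole of $\Psi$, a zero of order four at
$\infty$, and no other zeros.

Thus $\Phi=\iota\Psi$ is a polynomial immersion of degree three, and its
Gauss map has degree one. After a real rotation and an affine change of $z$
the Gauss map is $z$, so that $\Phi_z=c\,(1-z^2,i(1+z^2),2z)$ with
$c\in\C_*$. Rotating $z$ and the first two coordinates makes $c$ positive.
So $f_\Phi$ is Enneper's surface up to a similarity, and $\Psi=\iota\Phi$
is obtained from it by one inversion step.
\end{proof}

\end{document}
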